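\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\er}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\gnp}{G_{n,p}}
\newcommand{\mb}{\mathbf}

\title{Zero forcing number of random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour some vertices of a graph black and the rest white, and repeatedly let a black vertex with only one white neighbour turn that neighbour black. The \emph{zero forcing number} is the least number of black vertices from which the whole graph can be turned black. Kalinowski, Kam\v{c}ev and Sudakov found its asymptotic behaviour in the random graph $\gnp$. We give a short, self-contained proof of their theorem. It treats all $p\le 2/3$ with $np\to\infty$ at once, and needs no tail bound other than Markov's inequality.
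\end{abstract}

\section{Introduction}

Suppose that each vertex of a graph $G$ is black or white. If $t$ is the only white neighbour of a black vertex $s$, then $s$ may \emph{force} $t$, which means that $t$ becomes black. The \emph{zero forcing number} $Z(G)$ is the least number of initially black vertices for which some sequence of forces leaves no white vertex. This process arose in the control of quantum systems~\cite{bg}, and separately in linear algebra~\cite{aim}, where $Z(G)$ bounds the nullity of the symmetric matrices whose off-diagonal support is $G$.

We are concerned with the random graph $\gnp$, which has $n$ vertices and contains each possible edge independently with probability $p=p(n)$. An event holds \emph{with high probability} if it fails with probability $o(1)$ as $n\to\infty$. Kalinowski, Kam\v{c}ev and Sudakov~\cite[Theorem~1.3]{kks} proved the following theorem. They state it for $n^{-1/2}\log^2 n\le p\le 2/3$, and reach the smaller values of $p$ in an appendix.

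\begin{THM}\label{thm:main}
If $p\le \frac23$ and $np\to\infty$, then with high probability
$$Z(\gnp)=n-\left(2+\sqrt2+o(1)\right)\frac{\log(np)}{-\log(1-p)}.$$
\end{THM}

The theorem is essentially a statement about the largest triangular submatrix of a random matrix. For constant $p$, that problem had been solved earlier by Izhakian, Janson and Rhodes~\cite{ijr}. Both papers obtain the constant $2+\sqrt2$ by counting a corner of the triangle, and both prove the existence of a large triangle by a variance estimate, which is the long part of the argument. In~\cite{kks} the variance is a sum over three overlap parameters, which is split into two ranges and controlled by an extremal lemma in two variables. For small $p$, one of the ranges is analysed afresh and Talagrand's inequality is added.

Our proof has one overlap parameter, and does not distinguish between ranges of the overlap or of $p$. Two changes make this possible. First, we take each row of the triangle from its own class of vertices and sum over the columns one at a time, so that only the number of shared rows has to be recorded. Second, we replace the variance estimate by a planting argument. It lets us ignore small overlaps altogether and lose a constant factor for every row.

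The planting trick is due to Achlioptas and Coja-Oghlan~\cite{aco}. We use it in the way that Mossel, Niles-Weed, Sun and Zadik~\cite{mnsz} do in their proof of the spread lemma of~\cite{alwz,fknp}, where it leads to a truncated second moment. Choosing one vertex from each class goes back at least to Frieze's work on the independence number~\cite{frieze}. Our lower bound on $Z(\gnp)$ is the corner count of~\cite{ijr,kks} in a pared-down form. No result from these papers is assumed.

Section~2 contains the whole proof, and Section~3 has a few further comments.

\section{The random graph}

Throughout this section $p\le 2/3$ and $np\to\infty$, and $n$ is assumed to be sufficiently large. Logarithms are natural, $[k]=\{1,\dots,k\}$, $x_+=\max(x,0)$, and $\sim$ denotes adjacency. Put
$$d=np,\qquad Q=\frac1{1-p},\qquad L=\frac{\log d}{\log Q},$$
so that $Q^L=d$. Since $p\le\log Q\le 2p$, we have
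\begin{equation}\label{eq:L}
pL\to\infty\qquad\text{and}\qquad pL\le\log d .
\end{equation}

Following~\cite{kks}, we call a pair $(\mb s,\mb t)$ of vertex sequences $\mb s=(s_1,\dots,s_k)$ and $\mb t=(t_1,\dots,t_k)$ a \emph{witness of order $k$} if
$$s_j\sim t_j\ \text{ for all } j,\qquad\text{and}\qquad s_i\nsim t_j\ \text{ for all } i<j .$$
We refer to the $s_i$ as \emph{rows} and to the $t_j$ as \emph{columns}. The conditions imply that the rows are distinct, and so are the columns. Deleting $s_i$ and $t_i$ from a witness leaves a witness.

Before the formal argument, here is where the constant comes from. Up to logarithmic factors there are effectively $d$ choices for each vertex of a witness, which is enough to pay for $L$ non-edges. The column $t_j$ must avoid $\min(a,j-1)$ of the first $a$ rows. It pays for $L$ of these non-edges itself, and the rows have to pay for the rest. So we expect witnesses to exist as long as $\sum_{j\le k}(\min(a,j-1)-L)_+\le aL$ for every $a$. This first fails when $k\approx(2+\sqrt2)L$, at $a\approx(1+\sqrt2)L$.

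We begin with the link between witnesses and forcing. It is essentially~\cite[Lemma~3.1]{kks}, and we include the proof.

\begin{LEMMA}\label{lem:witness}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(i)] If $Z(G)\le n-k$, then there are a witness of order $k$ in $G$ and an ordering of $V(G)$ in which $s_i$ precedes $t_j$ whenever $i\le j$.
\item[(ii)] If $G$ has a witness of order $k$ in which no row is also a column, then $Z(G)\le n-k$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
For (i), start from $Z(G)$ black vertices that force the whole graph, perform the forces one at a time, and let $s_i$ force $t_i$ in step $i$. Just before this step $s_i$ is black, the vertices $t_i,\dots,t_k$ are white, and $t_i$ is the only white neighbour of $s_i$. Thus we have a witness, and we order the vertices by the time at which they become black, breaking ties arbitrarily. For (ii), make only the columns white, and let $s_i$ force $t_i$ for $i=1,\dots,k$ in turn.
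\end{proof}

To rule out long witnesses, we cut a witness into a bounded number of unordered blocks and use only its non-edges.

\begin{LEMMA}\label{lem:lower}
For every fixed integer $m\ge1$, with high probability $Z(\gnp)\ge n-\left(2+\sqrt2+\frac3m\right)L$.
\end{LEMMA}

\begin{proof}
Let $h=\lceil L/m\rceil$, $r=\lceil\sqrt2\,m\rceil+1$ and $k=(2m+r)h$. Then $k\le(2+\sqrt2+\frac3m)L$, so it is enough to show that $Z(\gnp)\le n-k$ is unlikely.

If it occurs, take the witness from Lemma~\ref{lem:witness}(i), and cut $\mb s$ and $\mb t$ into consecutive blocks $S_1,\dots,S_{2m+r}$ and $T_1,\dots,T_{2m+r}$ of $h$ vertices each. Discard the last $m$ row blocks and the first $m$ column blocks. The number of remaining pairs $(S_i,T_j)$ with $i<j$ is
$$P=(m+r)^2-\binom{r+1}2=m^2+2mr+\binom r2\ge 2m(m+r)+1,$$
since $\binom r2>m^2$. For each of them, if $u\in S_i$ and $v\in T_j$, then $u\nsim v$ and $u$ precedes $v$. Hence the remaining blocks specify $Ph^2$ \emph{distinct} unordered pairs of vertices, all of which are non-edges.

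By~\eqref{eq:L} we have $ph\ge e$, so each of the $2(m+r)$ blocks can be chosen in $\binom nh\le(en/h)^h\le d^h$ ways. Also $(1-p)^h\le d^{-1/m}$. A union bound over the choices that specify $Ph^2$ distinct pairs gives
$$\pr{Z(\gnp)\le n-k}\le d^{2(m+r)h}(1-p)^{Ph^2}\le d^{2(m+r)h-Ph/m}\le d^{-h/m}\to0.\qedhere$$
\end{proof}

For the other direction, we plant a witness in the random graph. The modified graph then has many witnesses, and few of them share many rows with the planted one. Any of the others was almost entirely present before the planting.

\begin{LEMMA}\label{lem:upper}
Fix $0<\epsilon<1$, and let $\ell=(1-\epsilon)L$ and $k=\lfloor(2+\sqrt2)\ell\rfloor$. With high probability $Z(\gnp)\le n-(1-\epsilon)k$.
\end{LEMMA}

\begin{proof}
Let $N=\lfloor n/(2k)\rfloor$, and fix disjoint vertex sets $A_1,\dots,A_k,B$ with $|A_i|=N$ and $|B|=kN$. By~\eqref{eq:L} we have $k\ge1/p$, $k\to\infty$ and $N\ge d/(8\log d)-1$. In particular,
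$$\delta:=Q^\ell/N=d^{1-\epsilon}/N\to0 .$$
Call $(\mb s,\mb t)$ a \emph{candidate} if $s_i\in A_i$ for all $i$ and $t_1,\dots,t_k$ are distinct vertices of $B$. For a graph $H$, let $X(H)$ be the number of candidates that are witnesses in $H$. A given candidate is a witness in $G=\gnp$ with probability $\pi=\pi_1\cdots\pi_k$, where $\pi_j=p(1-p)^{j-1}$. Since $|B|\ge2k$,
\begin{equation}\label{eq:mu}
\mu:=\er{X(G)}\ge\left(N|B|/2\right)^k\pi .
\end{equation}

Choose a candidate $(\mb s,\mb t)$ uniformly at random, independently of $G$. Obtain $G^*$ from $G$ by making every $s_jt_j$ an edge and every $s_it_j$ with $i<j$ a non-edge. Given $(\mb s,\mb t)$, the graph $G^*$ is distributed as $G$ conditioned on $(\mb s,\mb t)$ being a witness. Averaging over the $\mu/\pi$ candidates, we get $\pr{G^*=H}=\pr{G=H}X(H)/\mu$ for every graph $H$. Summing this over all $H$ with $X(H)\le2^{-k}\mu$ yields
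\begin{equation}\label{eq:many}
\pr{X(G^*)\le2^{-k}\mu}\le2^{-k}.
\end{equation}
Let $Y$ be the number of candidates $(\mb s',\mb t')$ that are witnesses in $G^*$ and have $s'_i=s_i$ for at least $\epsilon k$ indices $i$. We prove the following bound below.

\begin{CLAIM}\label{claim:few}
$\er Y\le4^{-k}\mu$.
\end{CLAIM}

By~\eqref{eq:many}, the claim and Markov's inequality, $Y<2^{-k}\mu<X(G^*)$ with probability at least $1-2^{1-k}$. In that case some candidate $(\mb s',\mb t')$ is a witness in $G^*$ and has $s'_i=s_i$ for fewer than $\epsilon k$ indices $i$. Delete $s'_i$ and $t'_i$ for all these indices. None of the remaining rows occurs in $\mb s$ or $\mb t$, so they have the same neighbourhoods in $G$ as in $G^*$. We are left with a witness in $G$ of order at least $(1-\epsilon)k$, and Lemma~\ref{lem:witness}(ii) applies.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:few}]
Condition on $(\mb s,\mb t)$. Fix $\mb s'\in A_1\times\dots\times A_k$ that agrees with $\mb s$ in exactly $a$ positions, and put $a_j=\min(a,j-1)$. For $v\in B$, let $F_j(v)$ be the event that in $G^*$ we have $s'_j\sim v$ and $s'_i\nsim v$ for all $i<j$. A candidate $(\mb s',\mb t')$ is a witness in $G^*$ exactly when the events $F_1(t'_1),\dots,F_k(t'_k)$ all occur, and these events are independent because the $t'_j$ are distinct.

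If $v$ does not occur in $\mb t$, then $\pr{F_j(v)}=\pi_j$. Suppose that it does. The only vertex of $\mb s$ that $s'_i$ can equal is $s_i$. Hence the planting affects at most $a_j$ of the pairs $s'_iv$ with $i<j$, and $s'_jv$ can be a planted edge only if $v=t_j$. So $\pr{F_j(v)}$ is at most $\pi_jQ^{a_j}$ if $v\ne t_j$, and at most $\pi_jQ^{a_j}/p$ if $v=t_j$. As $k+1/p\le2k=2|B|/N$ and $\delta\le1/2$,
\begin{equation}\label{eq:column}
\sum_{v\in B}\pr{F_j(v)}\le\pi_j\left(|B|+\left(k+\tfrac1p\right)Q^{a_j}\right)\le\pi_j|B|\left(1+2\delta Q^{a_j-\ell}\right)\le2\pi_j|B|\,Q^{(a_j-\ell)_+}.
\end{equation}
The exponents here add up to at most $a\ell$. Indeed, they all vanish if $a\le\ell$. If $a=\ell+x$ with $x>0$, then $k\le(2+\sqrt2)\ell$ gives
$$\sum_{j=1}^k(a_j-\ell)_+\le\int_0^k\big(\min(a,y)-\ell\big)_+\,\mathrm{d}y=(k-\ell)x-\frac{x^2}2\le a\ell-\frac{(x-\sqrt2\,\ell)^2}2\le a\ell .$$
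Multiplying~\eqref{eq:column} over $j\in[k]$, we find that the expected number of $\mb t'$ that complete $\mb s'$ to a witness in $G^*$ is at most $(2|B|)^k\pi Q^{a\ell}=(2|B|)^k\pi(\delta N)^a$. There are at most $\binom kaN^{k-a}$ choices of $\mb s'$ for each $a$. Therefore, by~\eqref{eq:mu} and since $\delta\to0$,
$$\er Y\le(2N|B|)^k\pi\sum_{a\ge\epsilon k}\binom ka\delta^a\le\left(8\delta^\epsilon\right)^k\mu\le4^{-k}\mu.\qedhere$$
\end{proof}

Since $L\to\infty$, and $m$ and $\epsilon$ are arbitrary, Lemmas~\ref{lem:lower} and~\ref{lem:upper} together prove Theorem~\ref{thm:main}.

\section{Concluding Remarks}

\begin{itemize}
\item The assumption $p\le2/3$ was needed only to obtain $pL\to\infty$. The same proof therefore gives Theorem~\ref{thm:main} whenever $np\to\infty$ and $1-p\ge n^{-o(1)}$.

\item Claim~\ref{claim:few} is a second moment bound restricted to large overlaps. It is easy because the factor $\delta^{\epsilon k}$ absorbs any loss of the form $C^k$, whereas Chebyshev's inequality requires the second moment to within a factor $1+o(1)$. The price is the deletion of up to $\epsilon k$ rows, so the argument does not determine the next term in the expansion of $n-Z(\gnp)$. The corresponding question for matrices was raised in~\cite{ijr}.
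\end{itemize}

\begin{thebibliography}{9}

\bibitem{aco} D.~Achlioptas and A.~Coja-Oghlan, Algorithmic barriers from phase transitions, \emph{Proc. 49th IEEE Symposium on Foundations of Computer Science} (2008), 793--802.

\bibitem{aim} AIM Minimum Rank -- Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, \emph{Linear Algebra Appl.} 428 (2008), 1628--1648.

\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{bg} D.~Burgarth and V.~Giovannetti, Full control by locally induced relaxation, \emph{Phys. Rev. Lett.} 99 (2007), 100501.

\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{frieze} A.~Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.

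\bibitem{ijr} Z.~Izhakian, S.~Janson and J.~Rhodes, Superboolean rank and the size of the largest triangular submatrix of a random matrix, arXiv:1109.5503 (2011).

\bibitem{kks} T.~Kalinowski, N.~Kam\v{c}ev and B.~Sudakov, The zero forcing number of graphs, \emph{SIAM J. Discrete Math.} 33 (2019), 95--115. Our references are to the preprint arXiv:1705.10391.

\bibitem{mnsz} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, A second moment proof of the spread lemma, arXiv:2209.11347 (2022).

\end{thebibliography}

\end{document}
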